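\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{pifont}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\defeq}{\stackrel{\Delta}{=}}

\begin{document}
\title{A Short Proof of the Bounds on the Accessible Capacity of Secondary Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given for the main theorem of Huang, Ma, Lin and Bai, which bounds the accessible capacity of a Gaussian interference channel whose primary encoder is a fixed trellis code. The original proof rests on Gallager's error exponents for finite state channels. We instead cut the transmission into blocks of fixed length and decode with a product of block metrics, each averaged over the unknown trellis state. The error analysis then consists of Markov's inequality and an estimate for a single block. The resulting codes also show, through Fano's inequality, that the limit defining the lower bound exists. The theorem is obtained at full strength: the trellis may be periodic or decomposable, its initial state may be unknown, and the real-valued outputs and the power constraint are treated directly.
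\end{abstract}

\begin{IEEEkeywords}
Accessible capacity, finite state channel~(FSC), Gaussian interference channel~(GIFC), generalized trellis code~(GTC), mismatched decoding
\end{IEEEkeywords}

\section{Introduction}\label{SecIntr}

\subsection{Gaussian Interference Channel with a Fixed Encoder}

\IEEEPARstart{T}{wo} wireless links that share a medium are commonly modeled by the Gaussian interference channel~(GIFC). In the standard form of Carleial~\cite{Carleial78}, it reads
\begin{equation}\label{eqnGIFC}
    Y_1 = X_1 + a_{21}X_2 + Z_1, \qquad Y_2 = a_{12}X_1 + X_2 + Z_2,
\end{equation}
with Gaussian noises of unit variance and input powers $P_1$ and $P_2$. The classical problem is to design both codes together. In 2010, Huang {\em et~al.}~\cite{Huang10} studied the case in which the first~(primary) transmitter is committed to a given trellis code. They defined the {\em accessible capacity} $C_a$ as the supremum of the rates at which the second~(secondary) link can be made reliable while the primary link still meets its error target. Their main result~\cite[Theorem~1]{Huang10} is
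\begin{equation}\label{eqnMain}
    C_L \leq C_a \leq C_U,
\end{equation}
where $C_L$ and $C_U$ are limits of normalized mutual informations. Ma {\em et~al.}~\cite{Ma13} later used the same trellis model in an information spectrum study of the GIFC.

\subsection{Finite State Channels}

To the secondary transmitter, each receiver looks like the output of a finite state channel~(FSC) whose state is that of the primary encoder. In 1958, Blackwell {\em et~al.}~\cite{BBT58} proved a coding theorem for indecomposable FSCs. Gallager~\cite{Gallager68} treated general FSCs by means of error exponents, and his method underlies the later results on compound FSCs~\cite{Lapidoth98} and on FSCs with feedback~\cite{Permuter06}.

In~\cite{Huang10}, the two links are merged into one FSC with twice as many states, and two theorems of~\cite{Gallager68} are quoted. Theorem~4.6.1 supplies the limits, and Theorem~5.9.2 supplies the secondary code. Most of the work lies in the latter. Its proof starts from Gallager's maximum-likelihood bound, shows by Minkowski's inequality that the finite-length exponents are superadditive, establishes their uniform convergence, and finally relates their slope at the origin to mutual information. Moreover, both theorems are stated for finite output alphabets and unconstrained inputs, so they must be extended before they cover~(\ref{eqnGIFC}).

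\subsection{New Proof}

The likelihood of a long received sequence does not factor over time, and this is what makes maximum-likelihood decoding laborious to analyze. To prove~(\ref{eqnMain}), however, we may use any decoder. We choose one whose metric is a product over blocks of $k$ trellis stages. The factor for a block is a likelihood ratio, averaged over all states in which that block might begin. It has two properties.
\begin{itemize}
    \item For an independently drawn input, its mean is one, whatever was received.
    \item For the transmitted input, the mean of its logarithm is at least the mutual information of the block minus the logarithm of the number of states, whatever state the block begins in.
\end{itemize}
Since both properties hold for every state, the dependence between blocks never has to be analyzed. The rate loss is of order $1/k$ and vanishes in the limit.

\subsection{Structure and Notations}

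The rest of the paper is arranged as follows.
\begin{enumerate}
    \item Sec.~\ref{SecProb} recalls the model and identifies the ideas taken from earlier works.
    \item Sec.~\ref{SecBounds} constructs the secondary code and proves~(\ref{eqnMain}).
    \item Sec.~\ref{SecConclusion} concludes, and the Appendix verifies that the limit $C_U$ exists.
\end{enumerate}

Capital letters stand for random variables and boldface letters for sequences. We write $\log$ for the binary logarithm and $\ln$ for the natural one. Once a block length $k$ is fixed, ${\bf x}[\ell]$ denotes the $\ell$-th block of ${\bf x}$, which consists of stages $(\ell-1)k+1,\ldots,\ell k$.

\section{Basic Definitions and Problem Statement}\label{SecProb}

The model and the definitions in this section are those of~\cite{Huang10}.

\subsection{The Primary Link Without Interference}

A {\em generalized trellis code}~(GTC) has a finite state set $\mathcal{S}$ and is driven by independent symbols $U_1,U_2,\ldots$, each uniform on $\{0,\ldots,M-1\}$. At stage $t$, fixed functions of $(S_{t-1},U_t)$ give the next state $S_t$ and the transmitted signal $X_{1,t}\in\mathbb{R}^n$. We absorb the power $P_1$ into these functions.

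The initial state lies in a nonempty set $\mathcal{S}_0\subseteq\mathcal{S}$, and each error criterion below is required for every $s_0\in\mathcal{S}_0$. A known initial state corresponds to $|\mathcal{S}_0|=1$, and an unknown one to $\mathcal{S}_0=\mathcal{S}$. Our proof covers every choice of $\mathcal{S}_0$.

Without interference, a decoder $\psi_1$ estimates $(U_1,\ldots,U_N)$ from ${\bf X}_1+{\bf Z}_1$. Let $\Theta_N$ be the fraction of these symbols that it gets wrong.

\begin{definition}\label{DefSat}
Given $\varepsilon\in(0,1)$, the GTC is $\varepsilon$-{\em satisfactory} under $\psi_1$ if $\Theta_N$ has limit superior in probability at most $\varepsilon$. Equivalently,
\begin{equation}\label{eqnSat}
    \lim_{N\rightarrow\infty}{\rm Pr}\{\Theta_N>\alpha\}=0 \quad \text{for every } \alpha>\varepsilon.
\end{equation}
\hfill \ding{113}
\end{definition}

The GTC and $\psi_1$ are given, and they are assumed to satisfy~(\ref{eqnSat}).

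\subsection{Access by the Secondary Users}

The secondary transmitter uses a finite alphabet $\mathcal{X}_2\subseteq\mathbb{R}^n$, as in~\cite[Sec.~III-A]{Huang10}. Let $\mathcal{P}_N$ be the set of probability mass functions~(pmfs) on $\mathcal{X}_2^N$ under which $\mathbf{E}[\|{\bf X}_2\|^2]\leq nNP_2$. The power constraint is assumed feasible, so some letter $x^{\circ}\in\mathcal{X}_2$ has $\|x^{\circ}\|^2\leq nP_2$.

{\em \underline{Encoding}:} A message $W_2$, uniform on $\{1,\ldots,M_2\}$, is sent as ${\bf X}_2=\phi_2(W_2)$. The pmf of ${\bf X}_2$ must belong to $\mathcal{P}_N$. The rate is $(\log M_2)/(nN)$.

{\em \underline{Channel}:} Receiver $i\in\{1,2\}$ observes ${\bf Y}_i\in\mathbb{R}^{nN}$, given coordinate-wise by~(\ref{eqnGIFC}). The noise ${\bf Z}_i$ has independent standard Gaussian coordinates. The primary symbols, $W_2$ and ${\bf Z}_i$ are independent.

{\em \underline{Decoding}:} The secondary receiver outputs $\psi_2({\bf Y}_2)$. The primary receiver may adopt a new decoder $\tilde{\psi}_1$, whose fraction of wrong symbols is denoted by $\tilde{\Theta}_N$.

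\begin{definition}\label{DefAcc}
A rate $R_2\geq 0$ is {\em accessible} if, for each $\delta>0$, there is a sequence of triples $(\phi_2,\psi_2,\tilde{\psi}_1)$ with rate at least $R_2-\delta$ for all large $N$, such that ${\rm Pr}\{\psi_2({\bf Y}_2)\neq W_2\}\rightarrow 0$ and~(\ref{eqnSat}) holds for $\tilde{\Theta}_N$. The {\em accessible capacity} $C_a$ is the supremum of these rates.
\hfill \ding{113}
\end{definition}

For $p\in\mathcal{P}_N$, let $I_i(p,s)$ denote $I({\bf X}_2;{\bf Y}_i)$ when ${\bf X}_2\sim p$ and the initial state is $s$. Set
\begin{align}
    C_U^{(N)} &\defeq \frac{1}{nN}\max_{p\in\mathcal{P}_N}\;\max_{s\in\mathcal{S}}\; I_2(p,s),\\
    C_L^{(N)} &\defeq \frac{1}{nN}\max_{p\in\mathcal{P}_N}\;\min_{s\in\mathcal{S}}\;\min\{I_1(p,s),I_2(p,s)\}.
\end{align}

{\bf Problem statement:} Show that these two sequences have limits $C_U$ and $C_L$, and that $C_L\leq C_a\leq C_U$.

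\subsection{Relationships Between Our Proof and Existing Works}

\begin{enumerate}
    \item The theorem is due to Huang {\em et~al.}~\cite{Huang10}. We keep their converse by Fano's inequality and their interference cancellation at the primary receiver. What we replace is the FSC theory on which their proof depends.
    \item The closest argument is Gallager's~\cite[Sec.~5.9]{Gallager68}. He averages the likelihood over the initial state once, and incurs a loss of $\log|\mathcal{S}|$ per block later, in the superadditivity lemma. Placing a state average in every block of the decoding metric makes that lemma and the uniform convergence lemma unnecessary. The use of a small power $\rho$ and of an ensemble conditioned on its energy also follows~\cite[Secs.~5.6 and~7.3]{Gallager68}.
    \item Lomnitz and Feder~\cite{Lomnitz12} bounded pairwise errors by Markov's inequality to shorten Shannon's proof~\cite{Shannon57} for memoryless channels. We use the same step. Product metrics that differ from the channel law are the subject of mismatched decoding~\cite{Scarlett20}, and Abbe and Zheng~\cite{Abbe08} combined several normalized likelihoods to decode over compound memoryless channels.
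    \item Estimates that hold for every state, even one determined by the past, go back to the work on arbitrarily varying channels by Blackwell {\em et~al.}~\cite{BBT60} and Stiglitz~\cite{Stiglitz66}.
\end{enumerate}

The individual tools are thus known. Our contribution is to combine them, through the metric~(\ref{eqnMetric}), into a short and complete proof.

\section{Proof of the Bounds on the Accessible Capacity}\label{SecBounds}

\subsection{A Block-Wise Decoding Metric}\label{SubsecMetric}

Throughout this subsection, fix a block length $k$ and a rate $R$ with
\begin{equation}\label{eqnRate}
    0\leq R< C_L^{(k)}-\frac{\log|\mathcal{S}|}{nk}.
\end{equation}
Then some $p\in\mathcal{P}_k$ satisfies $nkR+\log|\mathcal{S}|<I_i(p,s)$ for all $i$ and $s$. For a run of $k$ stages from state $s$, let $f_i({\bf y}|{\bf x},s)$ be the density of ${\bf Y}_i$ given ${\bf X}_2={\bf x}$, and let $f_i({\bf y}|s)=\sum_{\bf x}p({\bf x})f_i({\bf y}|{\bf x},s)$. These densities are finite Gaussian mixtures, so they are positive everywhere. Define
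\begin{equation}\label{eqnMetric}
    q_i({\bf x},{\bf y})\defeq\frac{1}{|\mathcal{S}|}\sum_{s\in\mathcal{S}}\frac{f_i({\bf y}|{\bf x},s)}{f_i({\bf y}|s)}.
\end{equation}
By construction,
\begin{equation}\label{eqnMeanOne}
    \sum_{\bf x}p({\bf x})\,q_i({\bf x},{\bf y})=1 \quad\text{for every }{\bf y}.
\end{equation}
This identity will control the wrong codewords. The following lemma controls the transmitted one.

\begin{lemma}\label{LMBlock}
There are $\rho,\theta\in(0,1)$ such that, for a single block with ${\bf X}_2\sim p$,
\begin{equation}\label{eqnBlock}
    \mathbf{E}\left[\left.\left(\frac{2^{nkR}}{q_i({\bf X}_2,{\bf Y}_i)}\right)^{\rho}\,\right|S_0=s\right]\leq\theta
    \quad\text{for all } i\in\{1,2\},\ s\in\mathcal{S}.
\end{equation}
\hfill \ding{113}
\end{lemma}

\begin{IEEEproof}
Fix $i$ and the initial state $s$. Keeping only the term of the true state in~(\ref{eqnMetric}) gives
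\begin{equation*}
    \frac{2^{nkR}}{q_i({\bf X}_2,{\bf Y}_i)}\leq G\defeq 2^{nkR}\,|\mathcal{S}|\,\frac{f_i({\bf Y}_i|s)}{f_i({\bf Y}_i|{\bf X}_2,s)}.
\end{equation*}
Here $\mathbf{E}[G]=2^{nkR}|\mathcal{S}|<\infty$ and $\mathbf{E}[\log G]=nkR+\log|\mathcal{S}|-I_i(p,s)<0$. As $\rho$ decreases from $1$ to $0$, the ratio $(G^{\rho}-1)/\rho$ decreases from $G-1$ to $\ln G$. By monotone convergence, its mean is eventually negative. Hence $\mathbf{E}[G^{\rho}]<1$ for all small $\rho>0$. There are only finitely many pairs $(i,s)$, so one $\rho$ and one $\theta$ serve for all of them.
\end{IEEEproof}

\begin{lemma}\label{LMCode}
For all large $N$, with $L=\lfloor N/k\rfloor$, there are a code with $M_2=\lceil 2^{nkLR}\rceil$ codewords in $\mathcal{X}_2^N$, each of energy at most $nNP_2$, and decoders $g_1,g_2$ such that
\begin{equation}\label{eqnCode}
    {\rm Pr}\{g_i({\bf Y}_i)\neq W_2\,|\,S_0=s\}\leq\lambda_N\defeq 18\,|\mathcal{S}|\,\theta^{L}
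    \quad\text{for all } i\in\{1,2\},\ s\in\mathcal{S}.
\end{equation}
\hfill \ding{113}
\end{lemma}

\begin{IEEEproof}
We may assume $N=kL$, since any remaining stages can carry $x^{\circ}$ and be ignored by the decoders.

{\em \underline{Codebook Generation}:} Let $\mu$ be the law of $L$ independent blocks, each with pmf $p$. By the central limit theorem, the probability that their total energy is at most its mean tends to $1/2$, unless the energy is constant, in which case this probability is $1$. The mean is at most $nNP_2$. So for large $L$, conditioning $\mu$ on $\|{\bf x}\|^2\leq nNP_2$ gives a pmf $\tilde{\mu}\leq 3\mu$. Draw the $M_2$ codewords independently from $\tilde{\mu}$.

{\em \underline{Decoding}:} On receiving ${\bf y}$, the decoder $g_i$ outputs the first message whose codeword ${\bf x}$ maximizes
\begin{equation*}
    Q_i({\bf x},{\bf y})\defeq\prod_{\ell=1}^{L}q_i({\bf x}[\ell],{\bf y}[\ell]).
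\end{equation*}

{\em \underline{Error Analysis}:} Fix $i$ and $s$. Condition on the message, its codeword ${\bf x}$ and the output ${\bf y}$. Any other codeword ${\bf X}'$ still has pmf $\tilde{\mu}\leq 3\mu$, so $\mathbf{E}[Q_i({\bf X}',{\bf y})]\leq 3$ by~(\ref{eqnMeanOne}). By Markov's inequality, it scores at least as high as ${\bf x}$ with probability at most $3/Q_i({\bf x},{\bf y})$. There are at most $2^{nkLR}$ other codewords, so the conditional error probability is at most
\begin{equation*}
    \min\left\{1,\frac{3\cdot 2^{nkLR}}{Q_i({\bf x},{\bf y})}\right\}\leq 3\prod_{\ell=1}^{L}\Gamma_{\ell},
    \qquad \Gamma_{\ell}\defeq\left(\frac{2^{nkR}}{q_i({\bf x}[\ell],{\bf y}[\ell])}\right)^{\rho},
\end{equation*}
where we used $\min\{1,3z\}\leq 3z^{\rho}$. Now average over ${\bf x}$ and ${\bf y}$, using $\tilde{\mu}\leq 3\mu$ once more. The ensemble error probability is at most $9\,\mathbf{E}_{\mu}[\Gamma_1\cdots\Gamma_L]$, where $\mathbf{E}_{\mu}$ refers to a channel input drawn from $\mu$.

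Under $\mu$, condition on the primary symbols, the secondary inputs and the noise at receiver $i$ in the first $\ell-1$ blocks. This fixes $\Gamma_1,\ldots,\Gamma_{\ell-1}$ and the state $S_{(\ell-1)k}$. Block $\ell$ is then a fresh run of $k$ stages from that state with input pmf $p$. By Lemma~\ref{LMBlock},
\begin{equation*}
    \mathbf{E}_{\mu}[\Gamma_1\cdots\Gamma_{\ell}]\leq\theta\,\mathbf{E}_{\mu}[\Gamma_1\cdots\Gamma_{\ell-1}].
\end{equation*}
Thus the ensemble error probability is at most $9\theta^{L}$. Its sum over the $2|\mathcal{S}|$ pairs $(i,s)$ is at most $\lambda_N$, and some codebook does no worse than this average.
\end{IEEEproof}

\subsection{The Upper and Lower Bounds}

Consider any secondary code of length $N$, and let $p_{\phi}\in\mathcal{P}_N$ be the pmf of $\phi_2(W_2)$. Suppose that, from initial state $s$, receiver $i$ can recover $W_2$ with error probability at most $\lambda$. Fano's inequality gives $H(W_2|{\bf Y}_i)\leq 1+\lambda\log M_2$, and data processing gives $I(W_2;{\bf Y}_i)\leq I_i(p_{\phi},s)$~\cite{Cover91}. Hence
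\begin{equation}\label{eqnFano}
    (1-\lambda)\log M_2\leq 1+I_i(p_{\phi},s).
\end{equation}

\begin{lemma}\label{LMLimits}
The sequences $C_L^{(N)}$ and $C_U^{(N)}$ converge. We denote their limits by $C_L$ and $C_U$.
\hfill \ding{113}
\end{lemma}

\begin{IEEEproof}
Let $k$ and $R$ satisfy~(\ref{eqnRate}). For the code of Lemma~\ref{LMCode}, inequality~(\ref{eqnFano}) holds with the same $p_{\phi}$ for all pairs $(i,s)$. Therefore
\begin{equation*}
    (1-\lambda_N)\frac{\log M_2}{nN}\leq\frac{1}{nN}+C_L^{(N)},
\end{equation*}
and the left-hand side tends to $R$. It follows that, for every $k$,
\begin{equation}\label{eqnFiniteK}
    \liminf_{N\rightarrow\infty}C_L^{(N)}\geq C_L^{(k)}-\frac{\log|\mathcal{S}|}{nk},
\end{equation}
which is trivial when the right-hand side is not positive. Taking the limit superior over $k$ shows that $C_L^{(N)}$ converges. The convergence of $C_U^{(N)}$ involves no coding and is proved in the Appendix.
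\end{IEEEproof}

\begin{theorem}[{\cite[Theorem~1]{Huang10}}]\label{THMain}
For every GTC that is $\varepsilon$-satisfactory in the absence of interference,
\begin{equation*}
    C_L\leq C_a\leq C_U.
\end{equation*}
\hfill \ding{113}
\end{theorem}

\begin{IEEEproof}
The upper bound uses only the reliability of the secondary link. For the lower bound, both receivers decode the secondary message, and the primary receiver then subtracts it.

Firstly, let $R_2$ be accessible and let $\delta>0$. Apply~(\ref{eqnFano}) to the codes of Definition~\ref{DefAcc}, with $i=2$ and any $s\in\mathcal{S}_0$. Since $I_2(p_{\phi},s)\leq nNC_U^{(N)}$ and the error probability vanishes, dividing by $nN$ and letting $N\rightarrow\infty$ gives $R_2-\delta\leq C_U$. Hence $C_a\leq C_U$.

Secondly, rate zero is accessible, because the constant signal $x^{\circ}$ can be subtracted at the primary receiver. Let $0<R<C_L$. Then~(\ref{eqnRate}) holds for some $k$. Take the codes of Lemma~\ref{LMCode}, whose rates tend to $R$, and put
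\begin{equation*}
    \psi_2=g_2,\qquad
    \tilde{\psi}_1({\bf y})=\psi_1\big({\bf y}-a_{21}\phi_2(g_1({\bf y}))\big).
\end{equation*}
The secondary error probability is at most $\lambda_N\rightarrow 0$. Whenever $g_1({\bf Y}_1)=W_2$, the argument of $\psi_1$ is exactly ${\bf X}_1+{\bf Z}_1$, and so $\tilde{\Theta}_N=\Theta_N$. Therefore, for every $s_0\in\mathcal{S}_0$ and every $\alpha>\varepsilon$,
\begin{equation}\label{eqnCancel}
    {\rm Pr}\{\tilde{\Theta}_N>\alpha\}\leq{\rm Pr}\{\Theta_N>\alpha\}+\lambda_N\rightarrow 0.
\end{equation}
Thus $R$ is accessible, and $C_a\geq C_L$.
\end{IEEEproof}

{\bf Remarks.}
\begin{enumerate}
    \item As in~\cite{Huang10}, the error probability for the secondary message decays exponentially in $N$. We do not claim Gallager's value of the exponent, which plays no part in the theorem.
    \item The last step is written in~\cite{Huang10} with $\alpha=\varepsilon$. It should be taken with $\alpha>\varepsilon$, as in~(\ref{eqnCancel}). For example, if the primary symbol errors are independent with probability exactly $\varepsilon$, then~(\ref{eqnSat}) holds although ${\rm Pr}\{\Theta_N>\varepsilon\}\rightarrow 1/2$.
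    \item The proof does not require the primary power to be the smallest one that meets the error target. When there is power to spare, a further lower bound by superposition coding is given in~\cite[Theorem~2]{Huang10}. That separate result is not treated here.
\end{enumerate}

\section{Conclusion}\label{SecConclusion}

We have proved the bounds of Huang {\em et~al.} on the accessible capacity without invoking a coding theorem. Averaging over the trellis state inside every block of the decoding metric reduces the error analysis to one block. A single code then serves both receivers and all initial states, and it also yields the existence of the limit $C_L$.

\appendix[The Existence of the Limit $C_U$]

We adapt the subadditivity argument behind~\cite[Theorem~4.6.1]{Gallager68}. One extra step is needed under a power constraint, because an input may spread its energy unevenly over the blocks.

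Let $T$ be the transition matrix of the Markov chain $\{S_t\}$. We use the following standard fact on finite Markov chains~\cite[Ch.~XV]{Feller68}: if $d$ is a common multiple of the periods of the recurrent classes, then $T^{jd}$ converges to a stochastic matrix $T_{\infty}$ as $j\rightarrow\infty$.

Put $D_N=nNC_U^{(N)}$. Appending $x^{\circ}$ to an input shows that $D_N$ is nondecreasing. Fix a positive multiple $k$ of $d$, and consider any $p\in\mathcal{P}_{kL}$ and any initial state $s_0\in\mathcal{S}$. Let $p_{\ell}$ be the pmf of ${\bf X}_2[\ell]$, let $\sigma_{\ell}=S_{(\ell-1)k}$, and let ${\bf V}=a_{12}{\bf X}_1+{\bf Z}_2$. Given $\sigma_{\ell}$, the block ${\bf V}[\ell]$ is independent of the earlier blocks of ${\bf V}$. The differential entropies below are finite, and the chain rule gives
\begin{equation*}
    h({\bf V})\geq\sum_{\ell=1}^{L}h({\bf V}[\ell]\,|\,\sigma_{\ell}),\qquad
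    h({\bf Y}_2)\leq\sum_{\ell=1}^{L}h({\bf Y}_2[\ell])\leq\sum_{\ell=1}^{L}h({\bf Y}_2[\ell]\,|\,\sigma_{\ell})+L\log|\mathcal{S}|.
\end{equation*}
Since ${\bf Y}_2={\bf X}_2+{\bf V}$, with ${\bf X}_2$ independent of ${\bf V}$ and the states jointly, subtraction yields
\begin{equation}\label{eqnSubadd}
    I_2(p,s_0)\leq L\log|\mathcal{S}|+\sum_{\ell=1}^{L}\sum_{s\in\mathcal{S}}T^{(\ell-1)k}(s_0,s)\,I_2(p_{\ell},s).
\end{equation}
As $0\leq I_2(p_{\ell},s)\leq k\log|\mathcal{X}_2|$, replacing each $T^{(\ell-1)k}$ by $T_{\infty}$ changes the right-hand side by $o(L)$, uniformly in $p$ and $s_0$. The average $\bar{p}=\frac{1}{L}\sum_{\ell}p_{\ell}$ belongs to $\mathcal{P}_k$, and mutual information is concave in the input pmf. Hence $\sum_{\ell}I_2(p_{\ell},s)\leq L\,I_2(\bar{p},s)\leq LD_k$ for every $s$, and~(\ref{eqnSubadd}) gives
\begin{equation*}
    D_{kL}\leq L\,(D_k+\log|\mathcal{S}|)+o(L).
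\end{equation*}
Given $m>d$, take $k=d\lfloor m/d\rfloor$. Since $D_N\leq D_{k\lceil N/k\rceil}$ and $D_k\leq D_m$,
\begin{equation*}
    \limsup_{N\rightarrow\infty}\frac{D_N}{N}\leq\frac{D_k+\log|\mathcal{S}|}{k}\leq\frac{D_m+\log|\mathcal{S}|}{m-d}.
\end{equation*}
Taking the limit inferior over $m$ shows that $D_N/N$, and hence $C_U^{(N)}$, converges.
\hfill \ding{113}

\end{document}
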